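# Optimal Suppression of Yukawa Couplings in Type I String Theory and a Global Embedding of the Inflationary Solution to the Strong CP and μ Problems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how small Yukawa couplings can be made in toroidal Type I compactifications with magnetised branes. For three mutually transverse stacks we prove a lower bound on the norm of the whole tree-level Yukawa tensor, and we give a tadpole-free vacuum which attains its exponent. The string scale need only fall logarithmically with the coupling. As an application we embed the superpotential of the Eyton-Williams–King inflation model in a supersymmetric, tadpole-free orientifold. Every cubic coupling of the inflaton is of order $10^{-10}$, the top Yukawa coupling is of order one, the string scale is $3\times10^{16}$ GeV and all gauge couplings exceed 0.1. The suppression also enhances the trilinear soft terms, so twisted moduli are not needed. For a tuned inflaton mass, the desired vacuum becomes the global minimum of the model's potential.

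## 1 Introduction

Several extensions of the Standard Model call for extremely small Yukawa couplings. Dirac neutrinos are one example. Another is the hybrid inflation model of [2], where couplings of order $10^{-10}$ allow a single expectation value to break the Peccei-Quinn (PQ) symmetry and generate the $\mu$ term. In string theory such numbers are functions of the moduli, and making them small has a cost elsewhere in the spectrum. In this paper we find the least possible cost in a large class of Type I vacua and apply the result to the model of [2].

Eyton-Williams and King [1] obtained a coupling $y\sim10^{-10}$ by identifying it with the gauge coupling of a D5-brane on a large torus. This gave a string scale $M_*\sim10^{13}$ GeV and a tower of states at $10^8$ GeV. Their construction is local, in that tadpole cancellation is not imposed. It needs twisted moduli to produce acceptable soft terms, and its desired vacuum is not the global minimum [2].

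Casas, Ibáñez and Marchesano [3, 4] later made a systematic study of vanishing Yukawa couplings at fixed Type IIA Kähler moduli. They found that $y$ scales as a power of a gauge coupling. In their realistic case $M_*\sim yM_p$, with towers at $y^2M_p$. They left open which Kähler directions, if any, lead to vanishing couplings.

Exponential suppression by brane separation is itself well known [5–7]. The closest work to ours is that of Sumita [8], who showed in a magnetised Yang-Mills system that a whole Yukawa matrix can be suppressed by $10^{-10}$. We use the same theta function. That work contains neither a bound nor a global string construction.

Our new results are an optimal bound on this suppression, tadpole-free vacua which realise it, and its consequences for the model of [2]. *The central result is that the string scale need only decrease logarithmically as the Yukawa couplings decrease, and that the coefficient of the logarithm can be found exactly.* As in [1], we work at string tree level and do not stabilise the moduli.

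Section 2 derives the bound and shows that it is attained. Subsection 3.1 recalls the inflation model and gives the conditions for its vacuum to be the global minimum. The string embedding is in subsection 3.2, and the soft terms are in subsections 3.3 and 3.4. Section 4 concludes. The appendices contain the consistency checks and the minimisation of the potential.

## 2 Couplings and Moduli

We first note the price of setting $y=g_{5_1}$. The relations used in [1] are

$$
g_{5_1}g_{5_2}g_{5_3}g_9=32\pi^2\frac{M_*^2}{M_p^2},\qquad \lambda_I=\frac{g_{5_1}g_{5_2}g_{5_3}}{2\pi g_9},\tag{1}
$$

where $M_p=1.22\times10^{19}$ GeV. At the point chosen there, two tori are far smaller than the string length. T-dualising them exchanges $g_9\leftrightarrow g_{5_1}$ and $g_{5_2}\leftrightarrow g_{5_3}$, and gives a string coupling $\lambda_I'\approx5\times10^9$. Since Eq. (1) implies $M_*^2/M_p^2=\lambda'_Ig_{5_1}^2/16\pi$, weak coupling in the geometric frame would require $M_*<2\times10^8$ GeV. This agrees with the scaling of [4].

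We therefore allow magnetic flux on the branes. It is convenient to T-dualise one direction of each 2-torus, so that every brane becomes a D6-brane wrapping a line in each torus. The D9 and D5-branes of [1] become the branes parallel to the orientifold planes, and magnetised branes lie at angles to them.

We measure lengths in units of $2\pi\sqrt{\alpha'}$ and set $M_*=\alpha'^{-1/2}$. Torus $j$ has area $t_j$, and we assume $t_j\ge1$. Stack $\alpha$ has length $L^j_\alpha$ in torus $j$ and volume $V_\alpha=L^1_\alpha L^2_\alpha L^3_\alpha$. On the $\mathbb Z_2\times\mathbb Z_2$ orientifold, with ten dimensional string coupling $g_s$,

$$
M_p^2=\frac{t_1t_2t_3}{g_s^2}M_*^2,\qquad \frac{4\pi}{g_\alpha^2}=\frac{V_\alpha}{k_\alpha g_s}.\tag{2}
$$

Here $k_\alpha=2$ for unitary stacks and $k_\alpha=4$ for symplectic ones.

Consider three mutually supersymmetric stacks $a,b,c$ whose fields admit a cubic coupling, with no two of them parallel in any torus. In torus $j$ they form triangles with interior angles $\pi\theta^j_{ab},\pi\theta^j_{bc},\pi\theta^j_{ca}$. The canonically normalised disc amplitude is [6, 7, 3]

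$$
Y_{i_1i_2i_3}=Y_0\prod_{j=1}^3\sum_{\Delta_j}e^{i\varphi(\Delta_j)}e^{-2\pi\mathcal A(\Delta_j)},\tag{3}
$$

$$
Y_0=c_0\sqrt{g_s}\,\prod_{j=1}^3\Theta_j^{1/4},\qquad
\Theta_j=2\pi\prod_{\alpha\beta=ab,bc,ca}\frac{\Gamma(1-\theta^j_{\alpha\beta})}{\Gamma(\theta^j_{\alpha\beta})}.\tag{4}
$$

The sum runs over triangles, of area $\mathcal A$, whose vertices are the intersections $i_1,i_2,i_3$. The phases come from the Wilson lines and the $B$-field. The number $c_0$ depends on conventions and Chan-Paton traces, but not on the moduli.

A single small entry of $Y$ may be an artefact of the flavour basis or of a cancellation between phases. We therefore study

$$
y^2=\Big\langle\sum_{i_1i_2i_3}|Y_{i_1i_2i_3}|^2\Big\rangle ,\tag{5}
$$

on the covering torus, where the brackets denote the average over Wilson lines. Zeros enforced by selection rules or by special phases are not our subject.

To find the areas, fix one torus and use lattice coordinates $z$. Let $v_\alpha$ be the primitive wrapping vectors, with intersection numbers $I_{\alpha\beta}=v_\alpha\wedge v_\beta$. The copies of brane $\alpha$ are the lines $v_\alpha\wedge z=q_\alpha$ with $q_\alpha\in p_\alpha+\mathbb Z$, where $p_\alpha$ is its position.

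Take $v_a\wedge z$ and $v_b\wedge z$ as new coordinates, with Jacobian $|I_{ab}|$. Because $I_{bc}v_a+I_{ca}v_b+I_{ab}v_c=0$, the three lines bound a right triangle with legs $|x/I_{bc}|$ and $|x/I_{ca}|$, where

$$
x=I_{bc}q_a+I_{ca}q_b+I_{ab}q_c .
$$

Hence

$$
2\pi\mathcal A=\frac{\pi t\,x^2}{|I_{ab}I_{bc}I_{ca}|}.\tag{6}
$$

As the copies vary, $x$ runs over a full coset of $d\,\mathbb Z$, where $d=\gcd(I_{ab},I_{bc},I_{ca})$. There is therefore always a triangle with $|x|\le d/2$.

Two different triangles with the same vertices have sides along $a$ which differ by a non-zero number of periods. Their interference vanishes on averaging over the Wilson line of $a$, so $y^2$ is a sum of positive terms. Keeping the largest one gives

$$
y\ \ge\ Y_0\exp\Big(-\frac\pi4\sum_jw_jt_j\Big),\qquad
w_j=\frac{d_j^2}{|I^j_{ab}I^j_{bc}I^j_{ca}|}\le1 .\tag{7}
$$

The inequality $w_j\le1$ holds because $d_j^3$ divides the denominator. Equality requires all three intersection numbers to be $\pm1$.

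The exponent in Eq. (7) is exact. If the branes are placed so that $x\in d(\mathbb Z+\frac12)$, the factor from that torus in every entry of $Y$ has modulus at most

$$
\sum_{k\in\mathbb Z}e^{-\pi wt(k+1/2)^2}\le\frac{2e^{-\pi wt/4}}{1-e^{-2\pi wt}} .
$$

We now express the bound in terms of physical scales. For $t_j\ge1$ we have $t_1+t_2+t_3\le t_1t_2t_3+2$. Eqs. (2) and (7) then give, whenever $\ln(Y_0/y)>\pi/2$,

$$
\frac{M_*}{M_p}\ \le\ g_s\Big(\frac4\pi\ln\frac{Y_0}{y}-2\Big)^{-1/2}.\tag{8}
$$

The prefactor $Y_0$ can also be small, and this is the effect studied in [3]. To include it, we use

$$
t_j|I^j_{\alpha\beta}|=L^j_\alpha L^j_\beta\sin\pi\theta^j_{\alpha\beta}.
$$

Let $\Pi$ be the product of the nine sines and put $\bar V=(V_aV_bV_c)^{1/3}$. Multiplying the nine identities gives $\Pi\ge(t_1t_2t_3)^3/\bar V^6$. By concavity of $\ln\sin$, the product of the three sines of a triangle is at most $3\sqrt3/8$. Therefore

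$$
t_1t_2t_3\le\frac{3\sqrt3}{8}\bar V^2,\qquad \Pi\ge\bar V^{-6}.\tag{9}
$$

Next, $\Gamma(1-\theta)/\Gamma(\theta)=\Gamma(1-\theta)^2\sin(\pi\theta)/\pi$. The three values of $\theta$ in each torus sum to one, so convexity of $\ln\Gamma$ gives $\prod\Gamma(1-\theta)\ge\Gamma(2/3)^3$. It follows that

$$
\prod_j\Theta_j^{1/4}\ge\Big(\frac{2\,\Gamma(2/3)^6}{\pi^2}\Big)^{3/4}\Pi^{1/4}\ge1.18\,\bar V^{-3/2}.
$$

Combining this with Eqs. (7) and (9), and using $1.18\,e^{-\pi/2}>0.24$, we obtain our main bound:

$$
\boxed{\ y\ \ge\ 0.24\,c_0\sqrt{g_s}\;\bar V^{-3/2}\exp\Big(-\frac{3\sqrt3\,\pi}{32}\,\bar V^2\Big)\ }\tag{10}
$$

It holds for all wrapping numbers, brane positions and torus shapes allowed by our assumptions.

For $g_s\le1$ and fixed gauge couplings, Eq. (2) bounds $\bar V$ from above. Since $\bar V\ge1$ by Eq. (9), it also bounds $g_s$ from below. Thus $y\to0$ requires some gauge coupling to vanish. This extends the conclusion of [3] to the Kähler directions, with a logarithm in place of the power law.

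The coefficients of the leading terms in Eqs. (8) and (10) cannot be improved, even if tadpole cancellation is imposed. Take three hexagonal tori, with a unitary stack $c$ at $120^\circ$ in each and a symplectic stack $f$ along the real axes. Appendix A.1 shows that this is a supersymmetric, tadpole-free vacuum with

$$
U(8)\times USp(4),\qquad\text{chiral matter }(\mathbf{28},\mathbf 1)+(\bar{\mathbf 8},\mathbf 4).\tag{11}
$$

The chiral fields have a single Yukawa coupling. It involves $c$, $f$ and the orientifold image $c'$, which form equilateral triangles with unit intersection numbers.

Now displace $f$ in the first torus to the position $p$, which is a flat direction. We choose its Wilson line so that the terms of Eq. (3) add in phase. The coupling is then proportional to

$$
\vartheta(p)=\sum_{k\in\mathbb Z}e^{-\pi t_1(k+p)^2},\tag{12}
$$

and it survives the orbifold projection (Appendix A.2). For $p=\frac12$ and $t_2=t_3=1$, the first relation in Eq. (9) is an equality. As $t_1\to\infty$,

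$$
\ln\frac{\sqrt{g_s}}{y}=\frac\pi4t_1+O(1)=\frac{\pi}{4}\frac{g_s^2M_p^2}{M_*^2}+O(1)=\frac{3\sqrt3\,\pi}{32}\bar V^2+O(1).\tag{13}
$$

Both bounds are therefore attained at leading order.

These statements concern the disc amplitude. One-loop thresholds grow linearly with $t_1$ [12], so we expect the tree-level normalisation to be reliable when $g_\alpha^2t_1/4\pi\lesssim1$. In the example this requires $g_s\lesssim t_1^{-1/2}$, which costs only a further power of $\ln(1/y)$ in $M_*$.

## 3 A Phenomenological Application

### 3.1 The Inflation Model and its Vacuum

The model of [1, 2] is defined by

$$
W=\lambda\phi H_uH_d+\kappa\phi N^2+y_tQH_uU+y_bQH_dD,\tag{14}
$$

where $\phi$ is the inflaton and $N$ is the waterfall field. The fields $H_u$, $H_d$ and $N$ share a soft mass $m_0$, and slow roll requires the soft mass $m_\phi$ to be negligible. With the squarks set to zero, the potential is

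$$
\begin{aligned}
V={}&|\lambda H_uH_d+\kappa N^2|^2+(\lambda^2|\phi|^2+m_0^2)(|H_u|^2+|H_d|^2)\\
&+(4\kappa^2|\phi|^2+m_0^2)|N|^2+\big[\phi(\lambda A_\lambda H_uH_d+\kappa A_\kappa N^2)+\text{h.c.}\big],
\end{aligned}\tag{15}
$$

up to a constant and non-negative D-terms. We take $\lambda,\kappa,A_\lambda,A_\kappa$ to be positive and define $r=\lambda/2\kappa$. The desired vacuum is

$$
H_u=H_d=0,\qquad\phi=-\frac{A_\kappa}{4\kappa},\qquad N^2=\frac{A_\kappa^2-4m_0^2}{8\kappa^2}.\tag{16}
$$

It gives $|\mu|=rA_\kappa/2$, and a PQ scale of order $10^{13}$ GeV for TeV soft terms and $\kappa\sim10^{-10}$.

The construction of [1] forces $\lambda=\kappa$ and $A_\lambda=A_\kappa$. Eq. (16) is then a local minimum for $4m_0^2<A_\kappa^2<8m_0^2$, but there is a deeper minimum with Higgs expectation values at the PQ scale. It was noted in [2] that $A_\kappa^2/\kappa\gg A_\lambda^2/\lambda$ would reverse the order, at the cost of losing the string embedding.

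In Appendix B we solve this problem exactly. Eq. (16), with $N\ne0$, is a global minimum of Eq. (15) if and only if

$$
A_\kappa^2>4m_0^2,\qquad
A_\lambda^2-4m_0^2\le r\,(A_\kappa^2-4m_0^2),\qquad
(A_\kappa-A_\lambda)^2\le\frac{4(1+r)^2}{r}\,m_0^2 .\tag{17}
$$

If the inequalities are strict, every global minimum has $H_u=H_d=0$. The parameters of [1] violate the second condition. We will see that our construction satisfies all three.

### 3.2 String Embedding of the Model

We use the $\mathbb Z_2\times\mathbb Z_2$ orientifold with the first torus tilted. Its lattice is generated by $\ell_1(1,\pm1)$. The second torus is a square of side $\ell_2$ and the third is a rectangle with sides $\ell_3$ and $3\ell_3$. The branes are listed in table 1, in the conventions of Appendix A.

| Stack | $N_\alpha$ | $(n^1,l^1)(n^2,l^2)(n^3,l^3)$ | $X_\alpha$ | $V_\alpha/\ell_1\ell_2\ell_3$ | Group |
|---|---|---|---|---|---|
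| $a$ | 8 | $(1,1)(1,1)(0,-1)$ | $(0,1,1,0)$ | 6 | $U(4)$ |
| $c$ | 4 | $(-1,1)(-1,2)(-1,1)$ | $(-1,2,1,2)$ | 10 | $U(2)_R$ |
| $b$ | 8 | $(2,0)(1,0)(1,0)$ | $(2,0,0,0)$ | 2 | $USp(8)_L$ |
| $h$ | 2 | $(2,0)(1,0)(1,0)$ | $(2,0,0,0)$ | 2 | $USp(2)_h$ |
| $e$ | 2 | $(0,-2)(1,0)(0,1)$ | $(0,0,2,0)$ | 6 | $USp(2)$ |
| $f$ | 4 | $(0,-2)(0,1)(1,0)$ | $(0,0,0,2)$ | 2 | $USp(4)$ |

*Table 1: Brane content. Tadpole cancellation is the condition $\sum_\alpha N_\alpha X_\alpha=(16,16,16,16)$.*

All branes pass through the origin of the second and third tori. In the first torus we displace $a$, $b$ and $h$, together with their images, along their flat directions:

$$
p_a=p_h=\tfrac12,\qquad p_b=0.49,\qquad p_c=p_e=p_f=0.\tag{18}
$$

This is a Pati-Salam model, with $SU(2)_L$ a $USp(2)$ subgroup of $USp(8)_L$. The fields of Eq. (14) are assigned as in table 2. The idea of taking the PQ field in the antisymmetric representation of a $U(2)$ stack is due to Honecker and Staessens [11].

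| Field | Sector | Multiplicity | $U(4)\times USp(8)_L\times U(2)_R\times USp(2)_h$ | $U(1)_c$ |
|---|---|---|---|---|
| $\phi$ | $cc'$ | 6 | $(1,1,1,1)$ | $+2$ |
| $N$ | $hc$ | 2 | $(1,1,\bar2,2)$ | $-1$ |
| $H_u,H_d$ | $bc$ | 2 | $(1,8,\bar2,1)$ | $-1$ |
| $Q$ | $ab$ | 1 | $(4,8,1,1)$ | $0$ |
| $U,D$ | $ca$ | 3 | $(\bar4,1,2,1)$ | $+1$ |

*Table 2: String assignments. The remaining chiral matter is listed in Appendix A.1.*

Both $U(1)_a$ and $U(1)_c$ acquire Stückelberg masses and have independent Fayet-Iliopoulos terms. The D-term of $\phi$ is therefore cancelled by a small shift of the closed string moduli. The global remnant of $U(1)_c$ has a colour anomaly, from the three copies of $(\bar4,2)$, and serves as the PQ symmetry.

The waterfall field is a $2\times2$ matrix, and $N^2$ stands for twice its determinant. Its expectation value breaks $SU(2)_R\times USp(2)_h$ to the diagonal subgroup, which preserves the hypercharge $T_{3R}+T_{3h}+\frac12(B-L)$.

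The only massless fields with negative $U(1)_c$ charge are $H_{u,d}$ and $N$. Gauge invariance thus allows no cubic couplings of $\phi$ other than the two in Eq. (14). This matters, because any order one coupling would spoil the flatness of the inflaton potential.

In the first torus the triples $(c',b,c)$, $(c',h,c)$ and $(a,b,c)$ all have unit intersection numbers. That torus therefore contributes a single flavour-independent factor $\vartheta$ to each coupling. Since $b$ and $h$ differ only in the first torus, $\lambda$ and $\kappa$ have the same flavour tensor. Appendix A.3 shows that one flavour can be consistently singled out, with

$$
\lambda=\sigma Y_0\,\vartheta(p_b),\qquad 2\kappa=\sigma Y_0\,\vartheta(p_h),\qquad y_t=y_b\propto\vartheta(p_a-p_b).\tag{19}
$$

Here $\sigma$ is an order one factor from the other two tori. The other flavour components of the inflaton couplings carry the same suppression.

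For definiteness we take $\ell_1=\sqrt{15}$, $\ell_2=\ell_3=2$ and $g_s=0.1$, so that $(t_1,t_2,t_3)=(30,4,12)$. Then

$$
\vartheta(p_h)=1.17\times10^{-10},\qquad\vartheta(p_b)=1.71\times10^{-10},\qquad\vartheta(p_a-p_b)=0.99 .\tag{20}
$$

The ratio $r=\vartheta(p_b)/\vartheta(p_h)=1.46$ is independent of all normalisations. No cancellation is involved, since $\vartheta(p)<10^{-8}$ throughout $0.45\le p\le0.55$.

The angular factors $\prod_j\Theta_j^{1/4}$ are 0.80 for the inflaton couplings and 0.72 for the quark couplings. As in [1], we do not track the remaining order one normalisation. A factor of ten in it would be compensated by changing $t_1$ by about 3.

Eq. (2) now gives

$$
M_*=3.2\times10^{16}\ \text{GeV},\qquad g_a=0.16,\quad g_c=0.13,\quad g_{b,h,f}=0.40,\quad g_e=0.23 .\tag{21}
$$

The loop parameter $g_\alpha^2t_1/4\pi$ is below 0.4. Every cycle is longer than the string length, and the longest brane cycle, $2\ell_1$, places the lightest tower at $4\times10^{15}$ GeV. The strings joining $b$ to $h$ have mass $10^{15}$ GeV. All of these scales lie well above the PQ scale. Table 3 compares them with earlier results.

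| | $M_*$ (GeV) | Lightest tower (GeV) | Smallest gauge coupling |
|---|---|---|---|
| Ref. [1] | $10^{13}$ | $10^{8}$ | $10^{-10}$ |
| Scaling of [4] | $10^{8}$ | $10^{-2}$ | $10^{-10}$ |
| This paper | $3\times10^{16}$ | $4\times10^{15}$ | $0.13$ |

*Table 3: Scales accompanying a Yukawa coupling of order $10^{-10}$.*

### 3.3 Soft Terms

Let $S$ and $T_i$ be the four moduli which determine the gauge couplings, as in [1]. Let $U_j$ be the untwisted moduli with $\mathrm{Re}\,U_j=t_j$. For vanishing vacuum energy, and $M_p^2/8\pi=1$, the standard supergravity formulae are [13]

$$
m_i^2=m_{3/2}^2-F^m\bar F^{\bar n}\partial_m\partial_{\bar n}\ln K_i+q_iD,\qquad
A=F^m\partial_m\ln\frac{e^KW_{123}}{K_1K_2K_3}.
$$

The $K_i$ are the matter metrics, and we have included a D-term for $U(1)_c$. The physical coupling is $|Y|^2=e^K|W_{123}|^2/K_1K_2K_3$. Using $F^m\bar F^{\bar n}K_{m\bar n}=3m_{3/2}^2$ and $\sum_iq_i=0$, we can write

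$$
A=F^m\partial_m\ln|Y|^2,\qquad m_1^2+m_2^2+m_3^2=F^m\bar F^{\bar n}\partial_m\partial_{\bar n}\ln|Y|^2 .\tag{22}
$$

These two combinations thus follow from Eq. (3) alone.

We take the direction of supersymmetry breaking to leave the angles and the positions $p_\alpha$ unchanged:

$$
\frac{F^S}{S+\bar S}=\frac{F^{T_i}}{T_i+\bar T_i}=M,\qquad\frac{F^{U_1}}{U_1+\bar U_1}=\eta M,\qquad F^{U_2}=F^{U_3}=0,\tag{23}
$$

with $M>0$ and $\eta$ real. All gauginos then have mass $M$.

Each of $\mathrm{Re}\,S$ and $\mathrm{Re}\,T_i$ is proportional to the volume of an orientifold plane divided by $g_s$. Their product is proportional to $(t_1t_2t_3)^2/g_s^4$. Along the direction (23), therefore,

$$
|Y|^2\propto\Big[(S+\bar S)\prod_i(T_i+\bar T_i)\Big]^{-1/4}(U_1+\bar U_1)^{1/2}\,\Big|\sum_ke^{-\pi U_1(k+p)^2}\Big|^2.\tag{24}
$$

The last factor is the modulus squared of a holomorphic function, so it contributes to $A$ but not to the masses. After absorbing a common sign of the trilinears into $\phi$, we find

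$$
A(p)=M\Big[1+\eta\big(\Sigma(p)-\tfrac12\big)\Big],\qquad\Sigma(p)=-2t_1\frac{\partial}{\partial t_1}\ln\vartheta(p),\tag{25}
$$

$$
m_\phi^2+2m_0^2=M^2\big(1-\tfrac12\eta^2\big).\tag{26}
$$

The fields $H_{u,d}$ and $N$ have the same angles and charges, which explains their common mass $m_0$.

That moduli-dependent Yukawa couplings feed into the trilinears is well known [14]. The useful feature here is the size of the effect: $\Sigma\simeq2\ln(1/\vartheta)$ is nearly 50 for the inflaton couplings, and negligible for the quark couplings.

### 3.4 Soft Terms without Twisted Moduli

Eq. (26) fixes only the sum of the masses. A $U(1)_c$ D-term moves mass between $\phi$ and the other two fields without changing this sum. We assume that it is tuned so that $m_\phi\approx0$, and we do not derive this. The corresponding tuning in [1] is imposed on the Goldstino angles.

At $\eta=0$ we recover $A^2=2m_0^2$. This is the relation which prevents inflation from ending, and which led [1] to introduce twisted moduli. For $\eta\neq0$, Eq. (12) gives $\Sigma(p_h)=47.12$ and $\Sigma(p_b)=45.76$, so that

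$$
A_\kappa=M(1+46.6\,\eta),\qquad A_\lambda=M(1+45.3\,\eta),\qquad4m_0^2=M^2(2-\eta^2).\tag{27}
$$

All three conditions in Eq. (17) then hold strictly for

$$
0.009\le\eta\le1 .\tag{28}
$$

To see this, note that the first condition reads $(1+46.6\eta)^2>2-\eta^2$, which holds in this range. The second follows from the first, because $0<A_\lambda<A_\kappa$ and $r>1$. The third holds because $A_\kappa-A_\lambda<1.4M$, whereas $2(1+r)m_0/\sqrt r\ge4m_0\ge2M$.

A one per cent admixture of $F^{U_1}$ is therefore sufficient. Table 4 gives some values of these formulae. The last row shows that the upper limit $A^2<8m_0^2$ of [1, 2] no longer applies.

| $\eta$ | $A_\kappa$ | $A_\lambda$ | $A_\kappa^2/m_0^2$ | $\lvert\mu\rvert$ |
|---|---|---|---|---|
| 0.010 | 1.47 | 1.45 | 4.30 | 1.07 |
| 0.015 | 1.70 | 1.68 | 5.78 | 1.24 |
| 0.020 | 1.93 | 1.91 | 7.47 | 1.41 |
| 0.050 | 3.33 | 3.26 | 22.2 | 2.44 |

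*Table 4: String scale soft terms, with masses in units of $M$.*

Inflation also ends in the correct direction. Along the line $N=H_u=H_d=0$, the largest values of $|\phi|$ at which $N$ and the Higgs fields become tachyonic are

$$
|\phi|_N=\frac{A_\kappa+\sqrt{A_\kappa^2-4m_0^2}}{4\kappa},\qquad
|\phi|_H=\frac{A_\lambda+\sqrt{A_\lambda^2-4m_0^2}}{4\kappa r}<|\phi|_N .\tag{29}
$$

If $A_\lambda<2m_0$ the Higgs instability is absent altogether. In either case, an inflaton with a small positive $m_\phi^2$ rolling down from large values destabilises $N$ first.

## 4 Conclusions

We have found the largest suppression of Yukawa couplings which brane separation can produce for transverse, factorisable branes on a torus. The bound (10) applies to the whole Yukawa tensor, and its exponent is attained in a supersymmetric vacuum with cancelled tadpoles. Small Yukawa couplings require the string scale and the gauge couplings to decrease only logarithmically.

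We applied this to the inflationary solution of the strong CP and $\mu$ problems. Compared with [1], the embedding is globally consistent and weakly coupled in its geometric frame. The string scale rises by more than three orders of magnitude and the lightest tower by more than seven. The required trilinears come from an untwisted modulus, and the desired vacuum is the global minimum of Eq. (15).

The vacuum of table 1 is not a realistic model. It contains extra families and exotic matter, its gauge couplings do not unify, and we have not discussed the breaking of the Pati-Salam group. Our vacuum analysis is at tree level and omits the squark and additional flavour directions. The flatness of the inflaton remains a tuning, and we have not addressed the curvature perturbation. None of these limitations affects the bounds of section 2, which apply equally to Dirac neutrino couplings between transverse stacks.

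## A Methodology

We use the model building rules of [9] for the $\mathbb Z_2\times\mathbb Z_2$ orientifold without discrete torsion. A stack has wrapping numbers $(n^j,l^j)$, with $n^j-l^j$ even on a tilted torus, and its orientifold image has $(n^j,-l^j)$. With $k$ tilted tori, define

$$
I_{\alpha\beta}=2^{-k}\prod_j(n^j_\alpha l^j_\beta-l^j_\alpha n^j_\beta),
$$

$$
X=(n^1n^2n^3,\,-n^1l^2l^3,\,-l^1n^2l^3,\,-l^1l^2n^3),
$$

$$
\tilde X=(l^1l^2l^3,\,-l^1n^2n^3,\,-n^1l^2n^3,\,-n^1n^2l^3).
$$

The rules are as follows.

- Tadpoles cancel if $\sum_\alpha N_\alpha X_\alpha=(16,16,16,16)$.
- A stack is supersymmetric if its three angles to the real axes sum to zero modulo $360^\circ$.
- Its group is $USp(N_\alpha)$ if it is parallel to an orientifold plane, and $U(N_\alpha/2)$ otherwise.
- The $\alpha\beta$ sector contains $I_{\alpha\beta}$ bifundamentals.
- The $\alpha\alpha'$ sector contains $\frac12I_{\alpha\alpha'}\mp2^{1-k}\sum_I\tilde X^I_\alpha$ antisymmetric (upper sign) and symmetric (lower sign) tensors.
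- The Stückelberg couplings of $U(1)_\alpha$ are proportional to $\tilde X_\alpha$.

The K-theory constraints require an even number of doublets on every probe $USp(2)$ brane [10]. They hold in both of our vacua, because every fundamental representation has even dimension. We claim no novelty for the wrapping numbers themselves.

### A.1 String Assignments

For the vacuum (11) we have $k=3$. We take $c=(-1,1)^3$ with $N_c=16$, and $f=(2,0)^3$ with $N_f=4$. The tadpole condition is

$$
16(-1,1,1,1)+4(8,0,0,0)=(16,16,16,16).
$$

On hexagonal tori the angles of $c$ sum to $360^\circ$. We find $I_{fc}=I_{cc'}=1$ and $\sum_I\tilde X_c^I=-2$, which gives the stated spectrum. The three branes $c,c',f$ have equal lengths $L^j$, and $t_j=\frac{\sqrt3}2(L^j)^2$.

For table 1 we have $k=1$, and the tadpole condition is

$$
(0,8,8,0)+(-4,8,4,8)+(20,0,0,0)+(0,0,4,0)+(0,0,0,8)=(16,16,16,16).
$$

The angles of $a$ are $(45^\circ,45^\circ,-90^\circ)$. Those of $c$ are $180^\circ-\arctan m$ for $m=1,2,3$, and these sum to $360^\circ$. The non-zero intersection numbers are

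$$
I_{ab}=I_{ah}=1,\quad I_{bc}=I_{hc}=2,\quad I_{ca}=3,\quad I_{cc'}=8,\quad I_{af}=-1,\quad I_{ce}=2,\quad I_{cf}=1 ,
$$

together with their orientifold images.

We also have $\tilde X_a=(-1,0,0,1)$ and $\tilde X_c=(2,-1,-2,-1)$. These are linearly independent, so both $U(1)$ factors are massive. The $cc'$ sector contains six singlets and two triplets, all of charge $+2$.

Besides table 2 and these triplets, the chiral spectrum contains $(4,2_h)$, $(\bar4,4_f)$, $2\times(2_R,2_e)$ and $(2_R,4_f)$. As a check, the $SU(4)$ anomaly is $8+2-6-4=0$. The non-chiral $ac'$ states are massive, because $a$ and $c'$ are parallel and separated in the first torus.

The data of the Yukawa triangles are given below.

| Torus | $(I_{ab},I_{bc},I_{ca})$ | Angles (degrees) | $(I_{c'b},I_{bc},I_{cc'})$ | Angles (degrees) |
|---|---|---|---|---|
| 1 | $(-1,1,-1)$ | 45, 45, 90 | $(1,1,1)$ | 45, 45, 90 |
| 2 | $(-1,2,-3)$ | 45, 63.4, 71.6 | $(2,2,4)$ | 63.4, 63.4, 53.1 |
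| 3 | $(1,1,1)$ | 90, 71.6, 18.4 | $(1,1,2)$ | 71.6, 71.6, 36.9 |

For each triple, the product of the intersection numbers is positive in all three tori. The triangles thus have a common orientation, as a superpotential coupling requires. The same data apply with $b$ replaced by $h$.

### A.2 The Orbifold Projection

We must check that the couplings are not projected out. The Chan-Paton space of each stack has two halves, on which the orbifold generator that fixes the first torus acts with opposite signs. The other generator exchanges the halves. Displacing the stack places them at $+p$ and $-p$.

In each triple at least one stack has $p=0$, and a second has $p=0$ or $\frac12$. Since $\vartheta$ is even and periodic, every choice of halves gives the same factor, namely the one in Eq. (19).

Now take two invariant states located at the origin of the second and third tori: $Q$ and $H$, or two copies of $H$, or two copies of $N$. Contract the covering space amplitude with them. The result is an invariant linear functional on the third sector.

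This functional is non-zero. The lattice sums do not vanish, because all three branes meet at the origin of the second and third tori. The two halves of the symplectic stack contribute to different Chan-Paton components, so they cannot cancel. For two copies of $H$, the gauge contraction is $H^TJH$, where $J$ is the symplectic form. This is non-zero for generic $H$, and it is antisymmetric in the unitary indices.

An invariant functional takes the same value on a state and on its invariant projection. It is therefore non-zero on some surviving state. For two copies of $H$ or $N$, that state lies in the antisymmetric representation, so it is a singlet $\phi$. The same argument applies to the $\mathbf{28}$ of Eq. (11).

### A.3 Reduction to One Flavour

The inflaton couplings have the form

$$
W=Y_0\sum_{m,i,i'}\tau_{mii'}\,\phi_m\big[\vartheta(p_b)\,H_{ui}H_{di'}+\tfrac12\vartheta(p_h)\,N_iN_{i'}\big].
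$$

The tensor $\tau$ comes from the second and third tori. It is symmetric in $i,i'$, and its largest entries are of order one.

Choose unit vectors $\hat\phi$ and $\hat v$ which maximise $|\tau(\hat\phi,\hat v,\hat v)|$, and call the maximum $\sigma$. Stationarity implies that $\tau(\cdot,\hat v,\hat v)$ vanishes on vectors orthogonal to $\hat\phi$. It also implies that $\tau(\hat\phi,\hat v,\cdot)$ vanishes on vectors orthogonal to $\hat v$. Hence $W$ has no term linear in the orthogonal components.

The soft terms of subsection 3.3 are flavour universal, so the same is true of the potential. Setting these components to zero is thus consistent with the field equations, and gives Eqs. (14) and (19).

## B The Global Minimum

Define

$$
s=2\kappa|\phi|,\qquad u=e^{i\arg\phi}\kappa N^2,\qquad v=e^{i\arg\phi}\lambda H_uH_d,
$$

$$
a=s^2+m_0^2,\qquad b=rs^2+m_0^2/r .
$$

Using $|H_u|^2+|H_d|^2\ge2|H_uH_d|$, and the analogous inequality for the matrix $N$, Eq. (15) gives

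$$
\kappa V\ge\kappa|u+v|^2+a|u|+b|v|+s\,\mathrm{Re}(A_\kappa u+A_\lambda v).\tag{30}
$$

Equality is attained on D-flat configurations, for any $s$, $u$ and $v$.

First set $v=0$. Minimising over $u$ gives a non-zero $N$ only if $sA_\kappa>a$. The maximum of $sA_\kappa-a$ is

$$
\Delta=\tfrac14A_\kappa^2-m_0^2,
$$

reached at $s=A_\kappa/2$. The vacuum (16) therefore exists precisely when the first condition in Eq. (17) holds, and its energy is $-\Delta^2/4\kappa^2$.

The other two conditions are necessary. If the second fails, we take $u=0$ and $s=A_\lambda/2r$. This gives the energy $-(\frac14A_\lambda^2-m_0^2)^2/4\kappa^2r^2$, which is lower. If the third fails, there is an $s$ with $s|A_\kappa-A_\lambda|>a+b$, and $V$ is unbounded below along $u=-v$.

To prove sufficiency, note that for any real $w$

$$
\kappa|u+v|^2\ge-w\,\mathrm{Re}(u+v)-\frac{w^2}{4\kappa}.
$$

Inserting this in Eq. (30) gives

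$$
\kappa V\ge-\frac{w^2}{4\kappa}+\big(a-|sA_\kappa-w|\big)|u|+\big(b-|sA_\lambda-w|\big)|v| .\tag{31}
$$

Hence $V\ge-\Delta^2/4\kappa^2$, provided that for each $s\ge0$ there is a $w$ common to the three intervals

$$
J_0=[-\Delta,\Delta],\qquad J_N=[sA_\kappa-a,\ sA_\kappa+a],\qquad J_H=[sA_\lambda-b,\ sA_\lambda+b].
$$

Three intervals on a line have a common point if they meet in pairs, so we check each pair.

- $J_0$ meets $J_N$ because $sA_\kappa-a\le\Delta$.
- $J_0$ meets $J_H$ because $sA_\lambda-b\le(\frac14A_\lambda^2-m_0^2)/r\le\Delta$, by the second condition.
- $J_N$ meets $J_H$ if $s|A_\kappa-A_\lambda|\le(1+r)s^2+(1+1/r)m_0^2$. By the third condition this holds for all $s$.

This proves the criterion (17).

If the inequalities are strict, $w$ may be chosen in the interior of $J_H$. Eq. (31) then forces $v=0$ at any global minimum, and equality in Eq. (30) forces $H_u=H_d=0$.
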